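\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
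\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[CscK metrics on very general cyclic coverings]{Constant scalar curvature K\"ahler metrics on very general cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an ample and globally generated line bundle on a manifold $N$ of dimension $n\geq2$. We determine, up to an error depending only on $n$, which very general cyclic coverings of $N$ branched along a multiple of $L$ have a constant scalar curvature K\"ahler (cscK) metric in the pulled-back class. The deciding condition is the solvability of the twisted cscK equation on $N$. In particular, if $(N,L)$ is cscK, then so is the covering of order $d$ branched along a very general divisor in $|dkL|$, for all $d\geq 2$ and $k\geq n^2(n+1)$. No condition on the canonical class is needed.
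\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that the existence of cscK metrics passes from a polarized manifold to its very general cyclic coverings, once the degree of the branching divisor exceeds a bound depending only on the dimension and the order of the covering. We begin by fixing the coverings in question.

Let $N$ be a projective manifold of dimension $n\geq 2$, $L$ an ample line bundle, and $\om_N\in 2\pi c_1(L)$ a K\"ahler form. Let $d\geq2$ and $k\geq1$ be integers, and let $F\in H^0(N,dkL)$ have smooth zero divisor $B$. The equation $y^d=F$ in the total space of $kL$ defines a smooth cyclic covering $f:M\to N$ of order $d$, branched along $B$, and
$$K_M=f^*(K_N+\lambda L),\qquad \lambda:=(d-1)k .$$
Arezzo, Della Vedova and Shi \cite{ADS} asked when the K\"ahler class $[f^*\om_N]$ contains a cscK metric.

For K\"ahler-Einstein Fano manifolds the question goes back to \cite{AGP,LS}. For a general cscK base, the answer in \cite{ADS} is positive if
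\begin{equation}\label{eq:ADS}
K_N+B\quad\text{and}\quad \Big(\frac{nK_N\cdot B^{n-1}}{B^n}+1\Big)B-(n-1)K_N\quad\text{are nef.}
\end{equation}
Related results for branching divisors of large degree are due to Aoi-Hashimoto-Zheng \cite{AHZ} and Dervan-Papazachariou \cite{DP}. In these works the required degree depends on $(N,L)$. The reason is that the energy term of the K-energy is made positive by the divisor, separately from the entropy. Already for cscK surfaces with $L$ globally generated, the degree required by \eqref{eq:ADS} is unbounded (Section \ref{sec:examples}).

To state the result, let $K$ be the K-energy of $[\om_N]$, let $I,J$ be Aubin's functionals, and put
$$\tau(N,L):=\inf\{t\geq0\ |\ K+t(I-J)\text{ is bounded from below}\}<\infty .$$
By Chen-Cheng \cite{CC}, the twisted cscK equation
\begin{equation}\label{eq:twisted}
s(\om)-t\tr_\om\om_N=\text{const},\qquad \om\in[\om_N],
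\end{equation}
is solvable for every $t>\tau(N,L)$. If $[\om_N]$ contains a cscK metric, then $\tau(N,L)=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $L$ be ample and globally generated, and let $\lambda=(d-1)k$.
\begin{enumerate}
\item If $[f^*\om_N]$ contains a cscK metric for some smooth $B\in|dkL|$, then $\lambda\geq\tau(N,L)$.
\item If $k\geq n+2$ and $\lambda\geq\tau(N,L)+n^2(n+1)$, then for very general $B\in|dkL|$ the polarized manifold $(M,f^*L)$ is uniformly K-stable, and $[f^*\om_N]$ contains a cscK metric.
\end{enumerate}
\end{theorem}

Here ``very general'' means outside a countable union of proper subvarieties. Part (1) is easy, and the content of the theorem is part (2). For a cscK base it reads:

\begin{corollary}\label{cor:cscK}
Let $(N,L)$ be a polarized manifold of dimension $n\geq2$ with $L$ globally generated and a cscK metric in $2\pi c_1(L)$. For all $d\geq2$ and $k\geq n^2(n+1)$, the cyclic covering of order $d$ branched along a very general $B\in|dkL|$ has a cscK metric in $[f^*\om_N]$.
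\end{corollary}

One can read Theorem \ref{thm:main} as a Bertini theorem: a very general branching divisor acts like a smooth twisting form in its class. For Fano manifolds, small coefficients and divisors of sufficiently large degree, this principle is a form of a conjecture of Donaldson, proved by Liu-Xu-Zhuang \cite{LXZ}.

The idea of the proof is easiest to see near a point where the branching divisor has the equation $x^r+\epsilon=0$. As $\epsilon\to0$, its $r$ sheets collide and are permuted by the monodromy. A monodromy invariant test configuration that is concentrated along $B$ must treat all the sheets alike, and it loses entropy when they collide. This loss pays for the branching term in the log K-energy. After $n+1$ such collisions the divisor has disappeared. The argument thus runs as follows:
\begin{align*}
&\text{a destabilizing test configuration of }M\\
&\quad\Longrightarrow\ \text{one invariant under }\mu_d\text{ and under the monodromy of }B\\
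&\quad\Longrightarrow\ \text{one for the pair }(N,(1-\tfrac1d)B)\text{, which specializes with }B\\
&\quad\Longrightarrow\ \text{an obstruction to solving \eqref{eq:twisted} on }N.
\end{align*}
The main new step is the specialization inequality, Proposition \ref{prop:special}.

\begin{remark}
Several tools are borrowed. The functional with which we measure the K-energy is modelled on the quantized K-energy of Darvas-Zhang \cite{DZ}. Pluricanonical forms are extended by the self-improving argument of Siu \cite{Siu} and Berndtsson-P\u{a}un \cite{BP}. Lemma \ref{lem:division} is a global case of Musta\c{t}\u{a}'s summation formula \cite{Mus}. Convexity statements like Proposition \ref{prop:convex} appear in \cite{XZ,BJ2}, and we use ours as in Kempf's rationality theorem. Section \ref{sec:lower} combines Donaldson's moment map argument \cite{Don} with Berndtsson's theorem \cite{Ber}.
\end{remark}

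\begin{remark}
We prove nothing about special smooth divisors in part (2). The range $\tau\leq\lambda<\tau+n^2(n+1)$ and the case $k\leq n+1$ are left open, and we do not claim that the constants are optimal.
\end{remark}

On a toric manifold the monodromy can be replaced by a group of automorphisms, as for Fermat hypersurfaces in \cite{AGP}. The error term then disappears, and the K\"ahler class can be arbitrary. Below, $J_\xi$ is the functional with differential $\int\dot\varphi\,(\tr_{\om_\varphi}\xi-\text{const})\,\om_\varphi^n$ that is invariant under adding constants, normalized so that $J_{\om_N}=I-J$.

\begin{theorem}\label{thm:toric}
Let $N$ be a projective toric manifold with toric boundary $\partial N$, let $\om_N$ be any K\"ahler form, and let $\xi\in2\pi c_1(P)$ be a K\"ahler form, with $P$ an ample line bundle. Let $\Phi:N\to N$ be the $d$-th power map, and let $H\in|P|$ be such that $H+\partial N$ is simple normal crossing. Let $f:M\to N$ be the cyclic covering of order $d$ branched along $\Phi^*H\in|dP|$.

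If $K+(d-1)J_\xi$ is proper, then $[f^*\om_N]$ contains a cscK metric. Conversely, if $[f^*\om_N]$ contains a cscK metric, then $K+(d-1)J_\xi$ is bounded from below.
\end{theorem}

Section \ref{sec:prelim} introduces the adjoint energy and collects what we need about multiplier ideals. In Section \ref{sec:special} we study the adjoint energy under averaging and specialization, and in Section \ref{sec:lower} we bound it from below using a twisted cscK metric. Theorems \ref{thm:main} and \ref{thm:toric} are proved in Sections \ref{sec:main} and \ref{sec:toric}. Section \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:lower}, $Y$ is a complex projective manifold of dimension $n$, $L$ is ample and $V=L^n$. A \emph{valuation} on $Y$ is either trivial or a positive rational multiple of $\ord_Z$, for a prime divisor $Z$ over $Y$. Its log discrepancy is $A(v)\geq0$.

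\subsection{Norms and test configurations}
A \emph{norm} on a finite dimensional vector space $W$ is a function $\chi:W\setminus\{0\}\to\R$ whose level sets $W^a=\{\chi\geq a\}\cup\{0\}$ are subspaces. Any two norms have a common adapted basis. We write $\av\chi$ for the mean of $\chi$ on an adapted basis. We call $\chi$ \emph{integral} if it takes integer values. It is \emph{defined over} a subfield of $\C$ if all the $W^a$ are.

Let $D$ be ample. A \emph{filtration} $\cG$ of $\bigoplus_qH^0(Y,qD)$ consists of a norm in each degree $q$, with $|\cG|\leq Cq$ and $\cG(\Om\Om')\geq\cG(\Om)+\cG(\Om')$. The limit
$$S(\cG):=\lim_{q\to\infty}q^{-1}\av\big(\cG|_{H^0(qD)}\big)$$
exists \cite{BC}. The homogenization $\hat\cG(\Om):=\lim_p\cG(\Om^p)/p\geq\cG(\Om)$ is again a filtration, and $S(\hat\cG)=S(\cG)$ \cite{BJ1}.

If $mL$ is globally generated and $\chi$ is a norm on $H^0(Y,mL)$, we put
$$\phi_\chi(v):=\frac1m\max_{g\neq0}\big(\chi(g)-v(g)\big)\in\Big[\frac{\min\chi}m,\frac{\max\chi}m\Big].$$
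The upper bound is attained at the trivial valuation. For rational $\chi$ we call $\phi_\chi$ a \emph{test potential}. We recall some facts from \cite{BHJ1,BJ1}.

Test potentials correspond to normal ample test configurations. If $\phi$ is one, so is $t\phi$ for rational $t\in[0,1]$. Take a smooth equivariant model $\cY\to Y\times\pr^1$, with snc central fiber $\sum n_iZ_i$, that dominates the test configuration of $\phi$. Let $\rho:\cY\to Y$ be the projection, and let $v_i$ be the restriction of $n_i^{-1}\ord_{Z_i}$ to $Y$. Then
$$\cL=\rho^*L+\sum n_i\phi(v_i)Z_i,\qquad K^{\log}_{\cY/\pr^1}=\rho^*K_Y+\sum n_iA(v_i)Z_i ,$$
and $\cL$ is relatively semiample. For a divisor $\Theta$ on $Y$ set
$$E(\phi)=\frac{\cL^{n+1}}{(n+1)V},\qquad \cJ_\Theta(\phi)=\frac{\rho^*\Theta\cdot\cL^n}{V}-\frac{n\,\Theta\cdot L^{n-1}}{V}E(\phi).$$
Set also $J(\phi)=\sup\phi-E(\phi)$. The non-Archimedean K-energy is
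$$\cM=\Ent+\cJ_{K_Y},\qquad \Ent(\phi)=V^{-1}\sum n_iA(v_i)\,Z_i\cdot\cL^n\geq0 .$$
We have $\cJ_L=I-J\geq J/n$. Since $t\frac{d}{dt}J(t\phi)=I(t\phi)$, this gives Ding's inequality
\begin{equation}\label{eq:Ding}
J(t\phi)\leq t^{1+1/n}J(\phi),\qquad 0\leq t\leq1 .
\end{equation}
Finally, for sufficiently divisible $m$, the integral norms
\begin{equation}\label{eq:chim}
\chi_m(g):=\big\lfloor\inf_v\{v(g)+m\phi(v)\}\big\rfloor
\quad\text{satisfy}\quad \phi_{\chi_m}=\phi,\quad \frac{\av\chi_m}m\to E(\phi).
\end{equation}

We use the uniform Yau-Tian-Donaldson theorem, which builds on \cite{CC,Li,BJ2}.

\begin{theorem}[Trusiani \cite{Tru}]\label{thm:YTD}
Suppose that $\mathrm{Aut}(Y,L)$ is finite and that $(Y,L)$ is uniformly K-stable, that is, $\cM\geq\delta J$ on all test potentials for some $\delta>0$. Then $2\pi c_1(L)$ contains a cscK metric.
\end{theorem}

Let $\sigma$ be the coordinate on $\A^1$. A valuation $v$ on $Y$ extends to $Y\times\A^1$ by $w_v(\sum g_i\sigma^i)=\min(v(g_i)+i)$, and $A(w_v)=A(v)+1$. A $\C^*$-invariant prime divisor over $Y\times\A^1$ either defines a multiple of some $w_v$, or is pulled back from a divisor over $Y$. In the second case we call it \emph{horizontal}. For an integral norm $\chi\leq0$, let $\fa_\chi$ be the ideal generated by the sections $\sigma^{-\chi(g)}g$. It is trivial where $\sigma\neq0$, and
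$$w_v(\fa_\chi)=-m\phi_\chi(v).$$

\subsection{The adjoint energy}
Let $\Theta$ be a nef divisor and let $b$ be an integer so large that $D=K_Y+\Theta+bL$ is ample. Let $\fb$ be an ideal and $\theta\in\Q_{\geq0}$, with $(Y,\fb^\theta)$ klt. For a bounded function $\phi$ on valuations and $\Om\in H^0(Y,qD)$, put
\begin{equation}\label{eq:G}
\cG(\Om):=\inf_v\Big\{v(\Om)+q\big(A(v)-\theta v(\fb)+b\phi(v)\big)\Big\}.
\end{equation}
This is a filtration, with $qb\inf\phi\leq\cG\leq qb\sup\phi$. We define the \emph{adjoint energy}
$$S_b(\phi,\Theta,\fb^\theta):=S(\cG),$$
and omit $\fb^\theta$ when it is trivial. It has the following properties.
\begin{enumerate}
\item[(P1)] $S_b$ is increasing in $\phi$, and adding a constant $c$ to $\phi$ adds $bc$ to it. Hence it is continuous for uniform convergence.
\item[(P2)] If $\phi$ is a constant multiple of $\phi_\chi$, replacing $\chi$ by $t\chi$ with $t\in\Q_{>0}$ multiplies $\cG$ by $t$. Indeed $\phi_{t\chi}(tv)=t\phi_\chi(v)$.
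\item[(P3)] The construction commutes with automorphisms of $(Y,L)$ and of the field $\C$. So $\cG$ is defined over any subfield over which the data are defined.
\item[(P4)] If $\phi$ is a test potential and $\cY$ is also a log resolution of $\fb$, the infimum in \eqref{eq:G} can be taken over the finitely many $v_i$.
\end{enumerate}
To see (P4), note that $\cG(\Om)\geq a$ says that a certain twisted pluricanonical form on $\cY$ has at most logarithmic poles, along the central fiber and along all invariant divisors over it. On a log smooth model it is enough to check this for the divisors on the model. Along the horizontal ones it follows from the klt assumption.

\begin{lemma}\label{lem:expansion}
For a fixed test potential $\phi$, as $b\to\infty$,
$$S_b(\phi,\Theta)=bE(\phi)+\cM(\phi)+\cJ_\Theta(\phi)+o(1).$$
\end{lemma}

\begin{proof}
After adding a constant we have $\inf\phi>0$, so that $\cL$ is nef and big. Put $\Xi=K^{\log}_{\cY/\pr^1}+\rho^*\Theta$. By (P4), the sections of $q(b\cL+\Xi)$ on $\cY$ are spanned by the $\sigma^{-a}\Om$ with $0\leq a\leq\cG(\Om)$. Therefore
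$$\vol(b\cL+\Xi)=(n+1)\,D^n\,S_b(\phi,\Theta).$$
By the differentiability of the volume \cite{BFJ}, the left side equals $b^{n+1}\cL^{n+1}+(n+1)b^n\,\Xi\cdot\cL^n+o(b^n)$. Now divide by $(n+1)D^n$, using $D^n=b^nV+nb^{n-1}(K_Y+\Theta)\cdot L^{n-1}+O(b^{n-2})$.
\end{proof}

\begin{lemma}\label{lem:increase}
Let $\phi\leq0$ be a test potential and $j\geq1$. Then
$$D^n\,S_b(\phi,\Theta,\fb^\theta)\geq(D+jL)^n\,S_b(\phi,\Theta+jL,\fb^\theta).$$
\end{lemma}

\begin{proof}
Let $\cG,\cG'\leq0$ be the two filtrations. For large $q$ choose $g\in H^0(qjL)$ with $v_i(g)=0$ for all $i$. By (P4), $\cG'(g\Om)=\cG(\Om)$. Hence for each $a\leq0$ the codimension of $\{\cG\geq a\}$ in $H^0(qD)$ is at most that of $\{\cG'\geq a\}$ in $H^0(q(D+jL))$. Integrate over $a$ and let $q\to\infty$.
\end{proof}

\subsection{Extension and division}
In this subsection the ground field is any field of characteristic zero. Let $U$ be a smooth affine variety and $X=Y\times U$. Let $\fe=\prod\fe_i^{t_i}$ be a formal product of nonzero ideals on $X$, with $t_i\in\Q_{\geq0}$. We say that $\fe$ has \emph{degree} $P=\sum t_iP_i$ if each $\fe_i$ is generated by sections of the pull-back of a divisor $P_i$ on $Y$. For a divisor $Q$ on $Y$ write
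$$H^0(Q,\fe):=H^0\big(X,\cO(Q)\otimes\cI(\fe)\big),$$
where $\cI$ denotes the multiplier ideal. A section $\eta$ lies in this space if and only if $A(w)+w(\eta)>w(\fe)$ for all divisorial valuations $w$ on $X$. If $\fe$ and the line spanned by $\eta$ are invariant under a torus, it suffices to test invariant divisors. Multiplier ideals commute with extension of the ground field.

Let $\pi:X'\to X$ be a log resolution, with $\fe\cO_{X'}=\cO(-Z)$. If $Q-K_Y-P$ is ample, then the Kawamata-Viehweg theorem relative to $U$ gives
\begin{equation}\label{eq:KV}
H^1\big(X',K_{X'/X}+\pi^*Q-\lfloor Z\rfloor\big)=0 .
\end{equation}
The first lemma is the usual extension theorem \cite[\S9.5]{La}, keeping track of the divisor from which one extends.

\begin{lemma}\label{lem:extension}
Let $u$ be a function on $U$ with smooth irreducible zero divisor $U_0$. Assume that no $\fe_i$ vanishes identically on $X_0=Y\times U_0$, and that $Q-K_Y-P$ is ample. Let $0\leq\theta<1$. Then every element of $H^0(Q,\fe|_{X_0})$ is the restriction of an element of $H^0(Q,\fe\cdot u^\theta)$.
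\end{lemma}

\begin{proof}
Let $\pi$ also resolve $X_0$, and write $\pi^*X_0=X_0'+Z'$ with $X_0'$ the strict transform. Put $\Lambda=K_{X'/X}+\pi^*Q-\lfloor Z\rfloor-Z'$. By adjunction, $H^0(X_0',\Lambda)=H^0(Q,\fe|_{X_0})$. Since $\pi^*X_0\sim0$, \eqref{eq:KV} gives $H^1(X',\Lambda-X_0')=0$, so these sections extend to sections of $\Lambda$. It remains to note that $\lfloor Z+\theta\pi^*X_0\rfloor\leq\lfloor Z\rfloor+Z'$.
\end{proof}

\begin{lemma}\label{lem:division}
Let $0\neq x\in H^0(Y,L)$, let $\fb$ be a nonzero ideal on $X$ generated by sections of $rL$, and put $\fq=\fb+(x^r)$. Let $j\geq1$ be an integer such that $Q-K_Y-P-jL$ is ample. Then every $\eta\in H^0(Q,\fe\,\fq^{j/r})$ can be written as
$$\eta=\sum_{i=0}^{j-1}x^i\eta_i,\qquad \eta_i\in H^0\big(Q-iL,\ \fe\,\fb^{(j-1-i)/r}\big).$$
\end{lemma}

\begin{proof}
For $j=1$ take $\eta_0=\eta$. Let $j\geq2$, and let $\pi$ also resolve $\fq$, $\fb$ and $x$. Denote by $C$ the divisor of $\fq$ on $X'$, by $C+C_1$ that of $\fb$, and by $C+C_2$ that of $x^r$. The divisors $C_1,C_2$ are effective and have disjoint supports. Set
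$$\Lambda(a_1,a_2)=K_{X'/X}+\pi^*Q-\Big\lfloor Z+\frac jrC+a_1C_1+a_2C_2\Big\rfloor,\qquad a_1=\frac{j-1}r,\quad a_2=\frac1r .$$
Because $C_1$ and $C_2$ are disjoint, the sequence
$$0\to\Lambda(a_1,a_2)\to\Lambda(a_1,0)\oplus\Lambda(0,a_2)\to\Lambda(0,0)\to0$$
is exact. The first term corresponds to $\fe\,\fb^{(j-1)/r}(x)$, which has degree $P+jL$. So its $H^1$ vanishes by \eqref{eq:KV}.

Sections of $\Lambda(a_1,0)$ lie in $H^0(Q,\fe\,\fb^{(j-1)/r})$. Sections of $\Lambda(0,a_2)$ have the form $x\eta'$ with $\eta'\in H^0(Q-L,\fe\,\fq^{(j-1)/r})$. We conclude by induction on $j$.
\end{proof}

\section{The adjoint energy under averaging and specialization}\label{sec:special}

The two propositions of this section have parallel proofs. In both we use a known extension of a power of a form as a weight, and obtain a better extension of the form itself.

\subsection{Averaging}
The \emph{midpoint} $\chi_1\#\chi_2$ of two norms takes the values $\frac12(\chi_1+\chi_2)$ on a common adapted basis. Its level set at $a$ is $\sum_{a_1+a_2=2a}W_1^{a_1}\cap W_2^{a_2}$, so it does not depend on the basis.

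\begin{proposition}\label{prop:convex}
For norms $\chi_1,\chi_2$ on $H^0(Y,mL)$,
$$2S_b(\phi_{\chi_1\#\chi_2},\Theta)\leq S_b(\phi_{\chi_1},\Theta)+S_b(\phi_{\chi_2},\Theta).$$
\end{proposition}

\begin{proof}
By (P1) and (P2) we may assume that $\chi_1,\chi_2\leq0$ are integral. By (P1) we may also replace $b\phi$ in \eqref{eq:G} by $\beta\phi$, for a rational $0<\beta<b$. Put $\chi=2(\chi_1\#\chi_2)$. Let $\cG_1,\cG_2,\cG$ be the resulting filtrations for $\chi_1,\chi_2,\chi$, and let $\cH=2(\cG_1\#\cG_2)$. Then $\cH\leq0$ is a filtration and $S(\cH)=S(\cG_1)+S(\cG_2)$. We claim that
\begin{equation}\label{eq:claim1}
\hat\cH(\Om)\geq\cG(\Om)-2q\qquad\text{for all }0\neq\Om\in H^0(qD).
\end{equation}
This gives $S(\cG)\leq S(\cG_1)+S(\cG_2)+2$. Applying it to large multiples of $\chi_1,\chi_2$ and using (P2) removes the constant, which proves the proposition.

Fix a rational $h<\hat\cH(\Om)$. For some $p\geq1$ with $ph$ an integer, we can write $\Om^p=\sum_l\Om_l$ with $\Om_l\neq0$ and
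$$\cG_1(\Om_l)\geq a_l,\qquad\cG_2(\Om_l)\geq a_l',\qquad a_l+a'_l=ph,$$
where $a_l,a'_l\leq0$ are integers. Let $(g_i)$ be a basis adapted to $\chi_1$ and $\chi_2$. On $Y\times\A^2$ put
$$\fa=\big(\sigma_1^{-\chi_1(g_i)}\sigma_2^{-\chi_2(g_i)}g_i\big)_i,\qquad
\fd=\big(\sigma_1^{-a_l}\sigma_2^{-a'_l}\Om_l\big)_l,\qquad
\fe=\fa^{\frac\beta m}\fd^{\frac{q-1}{pq}} .$$
The degree of $\fe$ is $P=\beta L+(q-1)D$, and $qD-K_Y-P=\Theta+(b-\beta)L$ is ample.

On the diagonal $\sigma_1=\sigma_2=\sigma$, the ideal $\fa$ restricts to $\fa_\chi$, and the restriction of $\fd$ contains $\sigma^{-ph}\Om^p$. Put
$$z=\frac1q\cG(\Om)+\frac{q-1}qh\leq0,\qquad c=\lfloor-z\rfloor .$$
On the diagonal, every valuation $w_v$ satisfies
$$A(w_v)+w_v(\sigma^c\Om)-w_v(\fe)\geq1+c+A(v)+\beta\phi_\chi(v)+\frac{v(\Om)}q+\frac{q-1}qh\geq1+c+z>0 .$$
For a horizontal divisor $v$ the same difference is at least $A(v)+v(\Om)/q>0$. By Lemma \ref{lem:extension}, $\sigma^c\Om$ extends to an element of $H^0(qD,\fe)$. Since $\fe$ is invariant under $(\C^*)^2$, we obtain
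$$\Om=\sum_{i+j=c}\Om_{ij},\qquad\sigma_1^i\sigma_2^j\,\Om_{ij}\in H^0(qD,\fe).$$

Now test this with the valuation $w$ that equals $w_v$ on $Y\times\A^1_{\sigma_1}$ and is trivial in $\sigma_2$. We have $w(\fa)=-m\phi_{\chi_1}(v)$ and
$$w(\fd)=\min_l\big(v(\Om_l)-a_l\big)\geq-pq\big(A(v)+\beta\phi_{\chi_1}(v)\big).$$
It follows that $v(\Om_{ij})+q(A(v)+\beta\phi_{\chi_1}(v))>-i-1$ for all $v$, that is, $\cG_1(\Om_{ij})\geq-i-1$. In the same way $\cG_2(\Om_{ij})\geq-j-1$. Thus $\hat\cH(\Om)\geq\cH(\Om)\geq-c-2\geq z-2$. Letting $h\to\hat\cH(\Om)$ gives \eqref{eq:claim1}.
\end{proof}

\begin{corollary}\label{cor:average}
Let $(Y,L)$ and finitely many nef divisors $\Theta_\alpha$ be defined over $\K\subset\C$. Let $G$ be a finite group of automorphisms of these data. For every norm $\chi$ on $H^0(Y,mL)$ there is a $G$-invariant norm $\tilde\chi$, defined over $\K$, such that
$$\min\chi\leq\tilde\chi\leq\max\chi,\qquad\av\tilde\chi=\av\chi,\qquad S_b(\phi_{\tilde\chi},\Theta_\alpha)\leq S_b(\phi_\chi,\Theta_\alpha)\ \text{ for all }\alpha .$$
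\end{corollary}

\begin{proof}
The set of norms satisfying the three conditions contains $\chi$ and is closed under uniform limits. It is closed under midpoints by Proposition \ref{prop:convex}, and it is invariant under $G$ and $\mathrm{Aut}(\C/\K)$ by (P3). Let $\|\chi\|^2$ be the sum of the squares of the values on an adapted basis. For a common adapted basis $(g_i)$,
$$\|\chi_1\#\chi_2\|^2=\tfrac12\|\chi_1\|^2+\tfrac12\|\chi_2\|^2-\tfrac14\sum_i\big(\chi_1(g_i)-\chi_2(g_i)\big)^2,$$
and $\sup|\chi_1-\chi_2|=\max_i|\chi_1(g_i)-\chi_2(g_i)|$. So $\|\cdot\|^2$ has a unique minimizer in this set. It is fixed by $G$ and by $\mathrm{Aut}(\C/\K)$.
\end{proof}

\subsection{Specialization}
Let $\K'\subset\C$ be a field of definition of $(Y,L)$. Let $\epsilon\in\C$ be transcendental over $\K'$, and put $\K=\K'(\epsilon)$ and $O=\K'[\epsilon]_{(\epsilon)}$. A subspace of $H^0(Y,Q)$ defined over $\K$ has a \emph{reduction}: take its sections with coefficients in $O$ and set $\epsilon=0$. The reduction is defined over $\K'$ and has the same dimension.

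Thus a norm $\chi$ defined over $\K$ has a reduction $\chi'$ defined over $\K'$, with the same values and multiplicities. There is an $O$-basis adapted to $\chi$ whose reduction is adapted to $\chi'$. Similarly, the reduction of a filtration is a filtration with the same invariant $S$.

Let $0\neq x\in H^0(L)$ and $G,G_1,\dots,G_l\in H^0(rL)$ be defined over $\K'$, where $l\geq0$. Put
$$F=x^r+\epsilon G,\qquad\fb=(G_1,\dots,G_l,F),\qquad\fb'=(G_1,\dots,G_l,x^r,G).$$
Ordinary semicontinuity would replace $F$ by $x^r$. The next proposition replaces it by the larger ideal $(x^r,G)$, at the price of $1/r$ in the exponent.

\begin{proposition}\label{prop:special}
Let $j,a$ be integers with $1\leq j<r$ and $a\geq j$. Assume that $(Y,\fb^{(j-1)/r})$ and $(Y,\fb'^{\,j/r})$ are klt. Then for every integral norm $\chi\leq0$ on $H^0(Y,mL)$ defined over $\K$, with reduction $\chi'$,
$$S_b\big(\phi_\chi,aL,\fb^{(j-1)/r}\big)\geq S_b\big(\phi_{\chi'},aL,\fb'^{\,j/r}\big).$$
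\end{proposition}

\begin{proof}
As before we replace $b\phi$ by $\beta\phi$, with $0<\beta<b$ rational. Let $\cG$ and $\cG'$ be the filtrations on the two sides, for $D=K_Y+(a+b)L$. They are defined over $\K$ and $\K'$ respectively. Let $\cH$ be the reduction of $\cG$, so that $S(\hat\cH)=S(\cG)$. By scaling $\chi$, it is enough to prove that
\begin{equation}\label{eq:claim2}
\hat\cH(\Om)\geq\cG'(\Om)-q
\end{equation}
for every nonzero $\Om\in H^0(qD)$ defined over $\K'$.

\smallskip\noindent\emph{Step 1: extension.}
Fix a rational $h<\hat\cH(\Om)$. For some $p\geq1$ with $ph$ an integer, $\Om^p$ has a lift $\tilde\Om$ over $O$ with $\cG(\tilde\Om)\geq ph$. Let $(g_i)$ be an $O$-basis adapted to $\chi$. Choose an affine neighbourhood $U'$ of $0$ in the $\epsilon$-line over $\K'$ on which $\tilde\Om$ and the $g_i$ are regular. On $X=Y\times\A^1_\sigma\times U'$ put
$$\fe=\big(\sigma^{-\chi(g_i)}g_i\big)_i^{\frac\beta m}\cdot\big(\sigma^{-ph}\tilde\Om\big)^{\frac{q-1}{pq}} .$$
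Its degree is $P=\beta L+(q-1)D$, and $qD-K_Y-P-jL=(a-j+b-\beta)L$ is ample. Put
$$z=\frac1q\cG'(\Om)+\frac{q-1}qh\leq0,\qquad c=\lfloor-z\rfloor .$$
On $X_0=\{\epsilon=0\}$ we have
\begin{align*}
A(w_v)+w_v(\sigma^c\Om)-w_v(\fe\,\fb'^{\,j/r})
&=1+c+A(v)-\frac jrv(\fb')+\beta\phi_{\chi'}(v)+\frac{v(\Om)}q+\frac{q-1}qh\\
&\geq1+c+z>0 .
\end{align*}
For a horizontal divisor the difference is $A(v)-\frac jrv(\fb')+v(\Om)/q$, which is positive by the klt assumption. Lemma \ref{lem:extension}, with $u=\epsilon$ and $\theta=j/r$, extends $\sigma^c\Om$ to a section
$$\eta\in H^0\big(qD,\ \fe\,(\epsilon\fb')^{j/r}\big).$$

\smallskip\noindent\emph{Step 2: division.}
Since $\epsilon G=F-x^r$, we have $\epsilon\fb'\subset\fb+(x^r)$ on $X$. This is where we use that $\chi$ is defined over $\K$ itself, and not only over a ramified extension. We apply Lemma \ref{lem:division} to $\eta$ and take the coefficients of $\sigma^c$, which is allowed because the ideals are $\C^*$-invariant. This gives sections $\Om_i$ of $qD-iL$ over $O$, for $0\leq i<j$, such that
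\begin{equation}\label{eq:decomp}
\Om=\sum_ix^i\,\Om_i|_{\epsilon=0},\qquad\sigma^c\Om_i\in H^0\big(qD-iL,\ \fe\,\fb^{(j-1-i)/r}\big).
\end{equation}

\smallskip\noindent\emph{Step 3: the generic fiber.}
Restrict \eqref{eq:decomp} to the generic point of $U'$ and extend scalars from $\K$ to $\C$. Write $\psi(v)=A(v)-\frac{j-1}rv(\fb)+\beta\phi_\chi(v)$. The bound on $\cG(\tilde\Om)$ says that $v(\tilde\Om)-ph\geq-pq\,\psi(v)$. Testing \eqref{eq:decomp} with $w_v$, we get
$$1+c+A(v)+v(\Om_i)>-\beta\phi_\chi(v)-(q-1)\psi(v)+\frac{j-1-i}rv(\fb).$$
Rearranging and using $v(F)\geq v(\fb)$, we find that for all $v$
$$v(\Om_i)+\frac irv(F)+q\,\psi(v)>-c-1 .$$
So the section $F^i\Om_i^r$ of $rqD$ satisfies $\cG(F^i\Om_i^r)\geq-r(c+1)$.

The reduction of $F^i\Om_i^r$ is the $r$-th power of $x^i\Om_i|_{\epsilon=0}$. Hence every term of the sum in \eqref{eq:decomp} has $\hat\cH\geq-c-1$, and therefore
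$$\hat\cH(\Om)\geq z-1=\frac1q\cG'(\Om)+\frac{q-1}qh-1 .$$
Letting $h\to\hat\cH(\Om)$ gives \eqref{eq:claim2}.
\end{proof}

\section{A lower bound for the adjoint energy}\label{sec:lower}

Fix a Hermitian metric $h$ on $L$ whose curvature $\om$ is K\"ahler. Let $\mu$ be the probability measure proportional to $\om^n$, and write $s(\om)=\tr_\om\Ric(\om)$. We use the Bergman kernel expansion \cite{MM}. For a fixed Hermitian line bundle with curvature form $\gamma$, the Bergman function of its tensor product with $bL$ is
\begin{equation}\label{eq:TYZ}
\Big(\frac b{2\pi}\Big)^n\Big(1+\frac1b\Big(\frac{s(\om)}2+\tr_\om\gamma\Big)+O(b^{-2})\Big)\quad\text{in }C^\infty .
\end{equation}

Let $\chi$ be a rational norm on the sections of a very ample line bundle, and let $(g_i)$ be an adapted basis. The weights $\log\sum e^{t\chi(g_i)}|g_i|^2$ form a subgeodesic ray. The Monge-Amp\`ere energy is convex along this ray, and its slope at infinity is the non-Archimedean energy $E$ of the corresponding test potential \cite{BHJ2}. Hence
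\begin{equation}\label{eq:slope}
E\ \geq\ \text{the derivative of the Monge-Amp\`ere energy at }t=0 .
\end{equation}
The same holds after multiplying the weights by a positive rational number, or adding a fixed positively curved metric on an ample line bundle.

\begin{lemma}\label{lem:J}
There are numbers $\varepsilon_m\to0$ such that every rational norm $\chi$ on $H^0(Y,mL)$ with $\max\chi=0$ satisfies $J(\phi_\chi)\leq-(1+\varepsilon_m)\av\chi/m$.
\end{lemma}

\begin{proof}
Choose the adapted basis orthonormal for $h^m$ and $\mu$, and put
\begin{equation}\label{eq:ut}
u_t=\frac1m\log\Big(\frac1{h^0(mL)}\sum_ie^{t\chi(g_i)}|g_i|^2_{h^m}\Big).
\end{equation}
Then $\dot u_0\leq0$ and $\int\dot u_0\,e^{mu_0}d\mu=\av\chi/m$. The function $u_0$ does not depend on $\chi$, and $mu_0\to0$ in $C^\infty$ by \eqref{eq:TYZ}. So the normalized Monge-Amp\`ere measure of $u_0$ is at most $(1+\varepsilon_m)e^{mu_0}\mu$. Now apply \eqref{eq:slope}.
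\end{proof}

\begin{proposition}\label{prop:lower}
Let $\Theta=2\Theta'$ with $\Theta'$ an ample divisor, and let $\xi\in2\pi c_1(\Theta)$ be a K\"ahler form. Let $\zeta$ be the function $\tr_\om\xi-s(\om)$ minus its mean, and put $\varepsilon=\sup|\zeta|$. There is a constant $C$ such that, for all large $b$ and all test potentials $\phi$ with $\sup\phi=0$,
$$S_b(\phi,\Theta)\geq-\Big(b+\varepsilon+\frac Cb\Big)J(\phi).$$
\end{proposition}

\begin{proof}
Both sides are homogeneous under base change. So we may assume that $\phi$ is given on a normal model $\cY$ with reduced central fiber, obtained from an snc model by normalized base change.

Give $\Theta'$ a metric with curvature $\xi/2$. The space $W=H^0(K_Y+\Theta'+bL)$ then has a natural $L^2$ product. Let $\nu=(\dim W)^{-1}\sum|\eta_i|^2$ be its Bergman probability measure, where $(\eta_i)$ is an orthonormal basis. By \eqref{eq:TYZ} with $\gamma=\xi/2-\Ric(\om)$,
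\begin{equation}\label{eq:nu}
\nu=\Big(1+\frac\zeta{2b}+O(b^{-2})\Big)\mu .
\end{equation}
Define a norm $\chi\leq0$ on $W$ by $\chi(\eta)=\inf_v\{v(\eta)+A(v)+b\phi(v)\}$. As in (P4), the infimum is attained on a component of the central fiber of $\cY$. After a further base change, $\phi$ is integral on these components and $\chi$ is integral. Choose $(\eta_i)$ orthonormal and adapted to $\chi$.

\smallskip\noindent\emph{Step 1: a lower bound for $\av\chi$.}
Let $u_t$ be the ray \eqref{eq:ut} for the norm $\chi_m$ of \eqref{eq:chim}. Let $\|\cdot\|_t$ be the $L^2$ norm on $W$ with the extra weight $e^{-bu_t}$. By Berndtsson's theorem \cite{Ber}, the function
$$\ell(t)=-(\dim W)^{-1}\log\det\|\cdot\|_t^2$$
is convex.

Put $t=-\log|\sigma|^2$. The metric $he^{-u_t}$ extends to a continuous metric on $\cL$ near the central fiber. The $\sigma^{-\chi(\eta_i)}\eta_i$ are regular sections of $K_{\cY/\pr^1}+\rho^*\Theta'+b\cL$ there. Their restrictions to the central fiber are linearly independent, because the basis is adapted. Integrating only over a large compact part of the smooth locus, we see that their Gram matrix is bounded from below as $\sigma\to0$. Thus $\ell(t)\leq t\av\chi+O(1)$, and so $\av\chi\geq\ell'(0)$.

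Now $\ell'(0)=b\int\dot u_0\,d\nu_m$, where $\nu_m$ is the Bergman measure of $\|\cdot\|_0$. As $m\to\infty$ with $b$ fixed, $\nu_m/\nu\to1$ uniformly. Also $\dot u_0\leq0$, and $\int\dot u_0\,d\mu\to E(\phi)=-J(\phi)$. With \eqref{eq:nu} we get
\begin{equation}\label{eq:step1}
\av\chi\geq-\Big(b+\frac\varepsilon2+\frac Cb\Big)J(\phi).
\end{equation}

\smallskip\noindent\emph{Step 2: from $\av\chi$ to $S_b$.}
Put $\Psi(v)=\max_\eta(\chi(\eta)-v(\eta))$. Since $\Theta'$ is ample, $\Psi$ is a test potential for $D=(K_Y+\Theta'+bL)+\Theta'$. By the definition of $\chi$ we have $\Psi\leq A+b\phi$. Comparing \eqref{eq:G} with \eqref{eq:chim} gives $S_b(\phi,\Theta)\geq E_D(\Psi)$, where $E_D$ is the energy for the polarization $D$.

We apply \eqref{eq:slope} to the ray $U_t=\log\sum e^{t\chi(\eta_i)}|\eta_i|^2$ plus the weight of $\Theta'$. By \eqref{eq:TYZ}, its curvature at $t=0$ is $b\om-\Ric(\om)+\xi+O(b^{-1})$. Its normalized Monge-Amp\`ere measure is therefore
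$$\Big(1+\frac\zeta b+O(b^{-2})\Big)\mu\leq\Big(1+\frac\varepsilon{2b}+\frac C{b^2}\Big)\nu .$$
Since $\dot U_0\leq0$ and $\int\dot U_0\,d\nu=\av\chi$, we obtain
$$S_b(\phi,\Theta)\geq\Big(1+\frac\varepsilon{2b}+\frac C{b^2}\Big)\av\chi .$$
Together with \eqref{eq:step1}, this proves the proposition. All constants come from \eqref{eq:TYZ} and do not depend on $\phi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Part (1) is the case $P=kL$, $\xi=k\om_N$ of the following lemma.

\begin{lemma}\label{lem:necessary}
Let $\om_N$ be any K\"ahler form on $N$, let $P$ be a line bundle, and let $\xi\in2\pi c_1(P)$ be a smooth form. Suppose that a cyclic covering of order $d$, branched along a smooth $B\in|dP|$, has a cscK metric in $[f^*\om_N]$. Then $K+(d-1)J_\xi$ is bounded from below.
\end{lemma}

\begin{proof}
The K-energy of $M$ is bounded from below \cite{BB}. Let $\varphi$ be a K\"ahler potential on $N$. Then $f^*\varphi$ is a smooth limit of K\"ahler potentials on $M$, and the Chen-Tian formula for the K-energy is continuous under such limits. So the lower bound holds at $f^*\varphi$. By the computation in \cite[Section 3]{ADS}, the K-energy of $f^*\varphi$ is, up to a positive factor and an additive constant,
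$$K(\varphi)+(d-1)J_\xi(\varphi)+\Big(1-\frac1d\Big)\int_N\log|F|^2\,\frac{\om_\varphi^n}{n!}.$$
Here $|\cdot|$ is a metric on $dP$ with curvature $d\xi$. The last term is bounded from above.
\end{proof}

We turn to part (2). Write $r=dk$ and $\tau=\tau(N,L)$, and denote $f^*L$ by $L$ as well. Recall that $K_N+(n+1)L$ is nef, since $L$ is ample and globally generated. As $\lambda\geq n^2(n+1)\geq n+3$, the divisor $K_M-L=f^*(K_N+(\lambda-1)L)$ is ample. In particular $\mathrm{Aut}(M)$ is finite. By Theorem \ref{thm:YTD}, it suffices to prove that $(M,L)$ is uniformly K-stable.

\subsection{The choice of the divisor}
Choose $x_0,\dots,x_n\in H^0(N,L)$ without common zeros, and a section $F^\circ$ of $rL$ with smooth divisor. Let $\K^\circ\subset\C$ be a countable algebraically closed field over which $N,L,x_i,F^\circ$ are defined. The $x_i$ define a finite map onto $\pr^n$, so the $x_i^r$ are linearly independent. Complete them to a basis of $H^0(N,rL)$ defined over $\K^\circ$. We take $F$ to be any section whose coordinates in this basis are algebraically independent over $\K^\circ$. This excludes only countably many hypersurfaces.

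Write $F=\sum c_ix_i^r+G$, with $G-F^\circ$ in the span of the remaining basis vectors. Put $c_{n+1}=1$, $\epsilon_i=c_{i+1}/c_i$, and
$$F_i=c_i^{-1}\Big(\sum_{l=i}^nc_lx_l^r+G\Big),\qquad\text{so that}\qquad F_i=x_i^r+\epsilon_iF_{i+1},\quad F_{n+1}=G .$$
Let $\K_{n+1}$ be generated over $\K^\circ$ by the coordinates of $G$, and put $\K_i=\K_{i+1}(\epsilon_i)$. Each $\epsilon_i$ is transcendental over $\K_{i+1}$, and $F_i$ is defined over $\K_i$. The covering $M$ is defined over $\K_0$.

The section $c_iF_i$ is a generic point of an affine subspace that is defined over $\K^\circ$ and contains $F^\circ$. So its divisor is smooth. Set
$$\fb_i=(x_0^r,\dots,x_{i-1}^r,F_i),\qquad0\leq i\leq n+1 .$$
Then $\fb_0=(F)$ and $\fb_{n+1}=\cO_N$. Each pair $(N,\fb_i^\theta)$ with $\theta<1$ is klt, because $\fb_i$ contains $F_i$.

\subsection{Averaging on the covering}
Fix a test potential $\phi$ of $(M,L)$. We let first $m\to\infty$ through sufficiently divisible integers, and then $b\to\infty$. We write $o(1)$ for any quantity tending to zero in this iterated limit.

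Put $\Theta_1=2(K_M-L)$. Apply Corollary \ref{cor:average} on $M$ to the norm $\chi_m$ of \eqref{eq:chim}, with the field $\K_0$, the group $\mu_d$, and the divisors $0$ and $\Theta_1$. Round the resulting norm down to an integral one, and add a constant so that its maximum is $0$. We obtain a $\mu_d$-invariant integral norm $\chi$ on $H^0(M,mL)$, defined over $\K_0$, with $-\min\chi/m$ bounded independently of $b$ and $m$. Put
$$J_*=-\av\chi/m\geq0 .$$
The expression $S_b(\phi_\chi,\Theta)-b\av\chi/m$ is unchanged by adding constants to $\chi$. So Lemma \ref{lem:expansion} and \eqref{eq:chim} give
\begin{equation}\label{eq:averaged}
\cM(\phi)+\cJ_\Theta(\phi)\geq S_b(\phi_\chi,\Theta)+bJ_*-o(1),\qquad\Theta\in\{0,\Theta_1\}.
\end{equation}
We shall prove
\begin{equation}\label{eq:A}
\cM(\phi)\geq\frac1nJ_*-o(1).
\end{equation}

\subsection{Descent to the base}
Let $W^a$ be the level sets of $\chi$. Define a norm $\chi^{(0)}$ on $H^0(N,(m+r)L)$ as follows. Its level set at $a>\min\chi$ is the $\mu_d$-invariant part of $W^a\cdot H^0(M,rL)$. Its level set at $a\leq\min\chi$ is the whole space. This norm is integral and defined over $\K_0$.

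Some eigenspace $W^a\cap y^iH^0(N,(m-ik)L)$, with $0\leq i<d$, has dimension at least $\frac1d\dim W^a$. Multiplication by $y^{d-i}g$, with $0\neq g\in H^0(N,ikL)$, embeds it in the level set of $\chi^{(0)}$. Since $h^0(N,(m+r)L)\sim\frac1dh^0(M,mL)$, we conclude that
\begin{equation}\label{eq:chi0}
\max\chi^{(0)}=0,\qquad-\frac{\av\chi^{(0)}}{m+r}\leq J_*+o_m(1).
\end{equation}
Here $o_m(1)$ tends to zero as $m\to\infty$ for fixed $b$, so that $b\cdot o_m(1)=o(1)$.

Let $v$ be a valuation on $M$ and $v_N$ its restriction to $N$. The definition of $\chi^{(0)}$ and the Hurwitz formula give
$$(m+r)\,\phi_{\chi^{(0)}}(v_N)\leq m\,\phi_\chi(v),\qquad A_M(v)=A_N(v_N)-\frac\lambda r\,v_N(F).$$
Put $D=K_N+(\lambda+b)L$, so that $f^*D=K_M+bL$. Let $\cG_M$ and $\cG_N$ be the filtrations defining $S_b(\phi_\chi,0)$ and $S_b(\phi_{\chi^{(0)}},\lambda L,\fb_0^{\lambda/r})$. The last display shows that
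$$\cG_M(f^*\Om)\geq\cG_N(\Om)-q\cdot O(b/m),\qquad\Om\in H^0(N,qD).$$
Choose nonzero $g_i\in H^0(N,D-ikL)$ for $0\leq i<d$. The subspace $\bigoplus_iy^ig_iH^0(N,qD)$ of $H^0(M,(q+1)f^*D)$ has relative dimension tending to $1$ as $q\to\infty$. Multiplication by $y^ig_i$ lowers $\cG_M$ by at most a constant independent of $q$. Therefore
\begin{equation}\label{eq:descent}
S_b(\phi_\chi,0)\geq S_b\big(\phi_{\chi^{(0)}},\lambda L,\fb_0^{\lambda/r}\big)-o(1).
\end{equation}

\subsection{Removing the divisor}
Put $a=\lambda+n+1$. Then $a<r$, because $k\geq n+2$. By Lemma \ref{lem:increase},
\begin{equation}\label{eq:raise}
S_b\big(\phi_{\chi^{(0)}},\lambda L,\fb_0^{\lambda/r}\big)\geq\Big(1+\frac{n(n+1)}b+O(b^{-2})\Big)\,S_b\big(\phi_{\chi^{(0)}},aL,\fb_0^{\lambda/r}\big).
\end{equation}
For $i=0,\dots,n$, let $\chi^{(i+1)}$ be the reduction of $\chi^{(i)}$ at $\epsilon_i=0$. Proposition \ref{prop:special}, with $j=\lambda+i+1$, gives
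$$S_b\big(\phi_{\chi^{(i)}},aL,\fb_i^{(\lambda+i)/r}\big)\geq S_b\big(\phi_{\chi^{(i+1)}},aL,\fb_{i+1}^{(\lambda+i+1)/r}\big).$$
Write $\psi=\phi_{\chi^{(n+1)}}$. Since $\fb_{n+1}$ is trivial,
\begin{equation}\label{eq:removed}
S_b\big(\phi_{\chi^{(0)}},aL,\fb_0^{\lambda/r}\big)\geq S_b(\psi,aL).
\end{equation}
Reduction preserves the values of a norm and their multiplicities. So \eqref{eq:chi0} and Lemma \ref{lem:J} give $\sup\psi=0$ and $J(\psi)\leq J_*+o_m(1)$.

\subsection{Conclusion}
Let $\tau'$ be the even integer with $\tau<\tau'\leq\tau+2$. Put
$$c=a-\tau'\geq n^2(n+1)+n-1\geq n^2(n+1)+1,\qquad t=\frac b{b+c}.$$
By the definition \eqref{eq:G}, $S_b(\psi,aL)=S_{b+c}(t\psi,\tau'L)$.

The functional $K+\tau'(I-J)$ is proper. So by \cite{CC} there is $\om\in[\om_N]$ for which $s(\om)-\tau'\tr_\om\om_N$ is constant. Proposition \ref{prop:lower} then applies on $N$ with $\xi=\tau'\om_N$ and $\varepsilon=0$. Together with \eqref{eq:Ding}, it gives
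$$S_b(\psi,aL)\geq-\Big(b+c+\frac Cb\Big)t^{1+1/n}J(\psi)=-\Big(b-\frac cn+O(b^{-1})\Big)J(\psi).$$
We combine this with \eqref{eq:descent}, \eqref{eq:raise} and \eqref{eq:removed}, and obtain
$$S_b(\phi_\chi,0)+bJ_*\geq\Big(\frac cn-n(n+1)\Big)J_*-o(1)\geq\frac1nJ_*-o(1).$$
By \eqref{eq:averaged} with $\Theta=0$, this proves \eqref{eq:A}.

Averaging may have made $J_*$ much smaller than $J(\phi)$, so we need a second inequality. Apply Proposition \ref{prop:lower} on $M$ with $\Theta_1$ and any fixed choice of $\om$ and $\xi$. The resulting constant $\varepsilon$ depends only on $(M,L)$ and this choice. With Lemma \ref{lem:J} and \eqref{eq:averaged}, we get
$$\cM(\phi)+\cJ_{\Theta_1}(\phi)\geq-\varepsilon J_*-o(1).$$
On the other hand, since $\Ent\geq0$ and $\cJ_L\geq J/n$,
$$\cM+\cJ_{\Theta_1}=\Ent+3\cJ_{K_M}-2\cJ_L\leq3\cM-\frac2nJ .$$
Hence $3\cM(\phi)\geq\frac2nJ(\phi)-\varepsilon J_*-o(1)$. We add $n\varepsilon$ times \eqref{eq:A} and pass to the limit:
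$$(3+n\varepsilon)\,\cM(\phi)\geq\frac2nJ(\phi).$$
Thus $(M,L)$ is uniformly K-stable, and Theorem \ref{thm:main} is proved. \qed

\smallskip
Corollary \ref{cor:cscK} follows, because $\tau=0$ by \cite{BB}, and $\lambda\geq k\geq n^2(n+1)\geq n+2$.

\section{Proof of Theorem \ref{thm:toric}}\label{sec:toric}

The converse statement is Lemma \ref{lem:necessary}. For the direct statement, put $\Delta=\partial N+H$ and $\kappa=1-1/d$. The composition $\Phi\circ f:M\to N$ is a Galois covering with group $\mu_d^{n+1}$ and branching divisor $\kappa\Delta$. It pulls $[\om_N]$ back to $d[f^*\om_N]$. By \cite[Lemmas 2.1, 2.2, 3.1 and Theorem 4.1]{ADS}, a smooth Galois covering has a cscK metric in the pulled-back class if the log K-energy of its branching divisor is proper on smooth potentials. So we need only check this for $\kappa\Delta$.

Since $\partial N$ is anticanonical, $\cO(\Delta)$ has a metric with curvature $\Ric(\om_N)+\xi$. Let $s_\Delta$ be its canonical section, and write
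$$\mathbf H(\varphi)=\int_N\log\frac{\om_\varphi^n}{\om_N^n}\,\frac{\om_\varphi^n}{n!},\qquad\mathbf K=K+(d-1)J_\xi .$$
We have $-\Ric(\om_N)+\kappa(\Ric(\om_N)+\xi)=\frac1d(-\Ric(\om_N)+(d-1)\xi)$. Up to a constant, the log K-energy is therefore
$$\frac1d\,\mathbf K(\varphi)+\kappa\Big(\mathbf H(\varphi)+\int_N\log|s_\Delta|^2\,\frac{\om_\varphi^n}{n!}\Big).$$
For every $\delta>0$ the function $|s_\Delta|^{-2/(1+\delta)}$ is integrable. By Jensen's inequality, the bracket is at least $-\delta\mathbf H-C_\delta$.

The energy terms of $\mathbf K$ are bounded by $C(I-J)+C$. So the properness of $\mathbf K$ implies $\mathbf H\leq C\mathbf K+C$. For small $\delta$ the log K-energy is then at least $\frac1{2d}\mathbf K-C$, and hence proper. \qed

\section{Applications and Examples}\label{sec:examples}

\subsection{CscK bases beyond the cohomological conditions}
Let $C$ be the Fermat curve $z^p=x^p+y^p$, with $p\geq4$, and let $\mu_p$ act on $z$. The diagonal action on $C\times C$ has $p^2$ fixed points, all of type $\frac1p(1,1)$. Blowing them up and taking the quotient gives a smooth surface $N$. It contains rational curves $E_i$ with $E_i^2=-p$, and so $K_N\cdot E_i=p-2$.

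Consider the sections of $\cO(j,j)$ that are $z_1$ or $z_2$ times a monomial in the other coordinates. They belong to a single character of $\mu_p$, and they generate the ideal of the fixed points. For $j\geq2$ they define an ample, globally generated line bundle $L_j$ on $N$ with $L_j\cdot E_i=1$. For $j\gg0$ the class of $L_j$ contains a cscK metric, obtained by gluing LeBrun's scalar-flat metrics on $\cO(-p)$ to the K\"ahler-Einstein orbifold $(C\times C)/\mu_p$ \cite{AP}.

We have $K_N\cdot L_j/L_j^2\to0$ as $j\to\infty$. Intersecting with $E_i$, we see that for large $j$ the second condition in \eqref{eq:ADS} forces $B\in|rL_j|$ with $r\geq p-2$. In contrast, Corollary \ref{cor:cscK} gives cscK metrics on the double coverings branched along very general $B\in|24L_j|$, for every $p$.

\subsection{Unstable bases}
The threshold $\tau$ is unbounded, even for surfaces. Let $C$ be a smooth plane curve of degree $p$, and let $N=\pr(\cO_C\oplus\cO_C(1))$. Let $C_0$ be the section with $C_0^2=-p$, and let $L$ be the sum of $C_0$ and the pull-back of $\cO_C(2)$. Then $L$ is ample and globally generated, and
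$$L^2=3p,\qquad L\cdot C_0=p,\qquad K_N\cdot C_0=p(p-2),\qquad K_N\cdot L=p(p-6).$$
The deformation to the normal cone of $C_0$, with parameter $1$, has
$$E=-\frac49,\qquad\Ent=1,\qquad\cJ_{K_N}=-\frac{p+30}{27},\qquad\cJ_L=\frac59 .$$
By the slope formulas of \cite{BHJ2}, $\tau(N,L)\geq(p+3)/15$. By Theorem \ref{thm:main}, no cyclic covering with $\lambda<(p+3)/15$ has a cscK metric in the pulled-back class. The very general ones with $k\geq4$ and $\lambda\geq\tau(N,L)+12$ all have one.

\subsection{Toric bases}
Take $P=kL$ and $\xi=k\om_N$ in Theorem \ref{thm:toric}. A polarized toric manifold then has a cscK cyclic covering of order $d$, branched along a divisor in $|dkL|$, whenever $(d-1)k>\tau(N,L)$. It has none when $(d-1)k<\tau(N,L)$. So the threshold in Theorem \ref{thm:main}(1) is the exact one for toric manifolds. In particular, a polarized toric cscK manifold has such coverings for all $d\geq2$ and $k\geq1$.

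\end{document}
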